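\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{res}[thm]{Result}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}[1]{\mathcal S_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Preserving nonnegativity of symmetric matrices is coNP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Key words.} Nonnegative inverse eigenvalue problem, symmetric matrices, Jacobi
matrices, matrix functions, walks in weighted graphs, computational complexity.

\smallskip
\noindent{\bf AMS subject classification.} 15B48, 15A16, 15A29, 68Q17\par}

\begin{abstract}
Which entire functions $f$ make $f(A)$ entrywise nonnegative for every symmetric, entrywise
nonnegative matrix $A$ of order $n$? Bharali and Holtz answered this question for even and for odd
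functions in terms of the signs of $n$ derivatives, and left the general case open. We prove that no
comparable answer exists in general unless $\mathrm P=\mathrm{NP}$: deciding whether a polynomial has
this property is coNP-hard, and remains so if only tridiagonal matrices are considered. We also
characterize these functions completely for $n=3$, the first open order, and determine for every $n$
the possible sign patterns of the coefficients of a polynomial with this property.
\end{abstract}

\section{Motivation}

This paper concerns the class $\Sy n$ of entire functions $f$ such that the matrix $f(A)$ is entrywise
nonnegative for every entrywise nonnegative symmetric matrix $A$ of order $n$. Interest in this class
comes from the nonnegative inverse eigenvalue problem. If $\Lambda$ is the spectrum of a nonnegative
symmetric matrix and $f\in\Sy n$, then so is $f(\Lambda)$. Each member of $\Sy n$ thus turns known
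necessary conditions on $\Lambda$ into further ones. Loewy and London~\cite{LL} proposed this method,
without the requirement of symmetry, and asked which polynomials can be used in it.

Every known result suggests that the symmetric case should have a simple answer. Micchelli and
Willoughby~\cite{MW} showed that, for matrices that are also nonnegative definite, the condition is that
$f,f',\dots,f^{(n-1)}$ be nonnegative on $\R_+$. Bharali and Holtz~\cite{BH} pointed out that this does
not suffice for indefinite matrices. They characterized $\Sy2$, and they showed that an even function
$g(x^2)$ or an odd function $xg(x^2)$ lies in $\Sy n$ exactly when $g$ satisfies the
Micchelli--Willoughby condition. In each of these results it is enough to test $f$ on tridiagonal
matrices. For general $f$ they obtained necessary conditions and sufficient conditions, with a gap
between them.

Later work has dealt with polynomials acting on matrices that need not be symmetric. Clark and Paparella
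found restrictions on the coefficients~\cite{CP1} and treated order two~\cite{CP2} and monomial
matrices~\cite{CP3}. Loewy~\cite{Loewy} proved that the classes decrease strictly with $n$, and Brannan,
Clark and Kepler~\cite{BCK} studied them as cones. To our knowledge, no characterization of $\Sy n$ has
been given for any $n\ge3$.

We obtain the following results.
\begin{itemize}
\item Deciding whether a polynomial belongs to $\Sy n$ is coNP-hard (Theorem~\ref{main}). This is the
main result. Unless $\mathrm P=\mathrm{NP}$, the gap left in~\cite{BH} cannot be closed by conditions on
derivatives of the kind just described, or by any other criterion that can be checked in polynomial
time.
\item The class $\Sy3$ is characterized by explicit inequalities in at most three variables
(Theorem~\ref{three}).
\item For every $n$, three simple conditions determine the sign patterns of the polynomials in $\Sy n$
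(Theorem~\ref{signs}).
\end{itemize}

The source of the hardness deserves comment. The lengths of the walks between two vertices of an
undirected graph are governed by parity alone, and the problem for each parity separately is solved
in~\cite{BH}. Theorem~\ref{signs} confirms that the combinatorial side of the problem is easy. The
difficulty is spectral: we construct a sharp inequality for nonnegative symmetric matrices whose case of
equality is an instance of {\sc Subset Sum}, written in the eigenvalues. Borobia and
Canogar~\cite{BC} proved that the real nonnegative inverse eigenvalue problem is NP-hard by encoding a
partition problem in a prescribed spectrum. That device is not available here, because membership in
$\Sy n$ is a convex condition that involves all spectra at once.

\section{Outline}

Sections~\ref{sec_not} and~\ref{sec_prelim} fix notation and collect the facts that we quote.
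Section~\ref{sec_signs} treats sign patterns, and Section~\ref{sec_three} treats order three.
Section~\ref{sec_main}, which is independent of these two, proves the main theorem. We first establish
an analogue for quadratic forms on nonnegative vectors, in Section~\ref{sec_forms}, and then transfer it
to all entries of $f(A)$, in Section~\ref{sec_lift}. Section~\ref{sec_next} lists the questions that
remain.

\section{Notation}\label{sec_not}

Inequalities between vectors or matrices are entrywise, and $\R_+=[0,\infty)$. Norms are Euclidean for
vectors and spectral for matrices, and $e_1,e_2,\dots$ are the coordinate vectors. Eigenvalues are
counted with multiplicity. We write $f[x_1,\dots,x_k]$ for a divided difference. A {\em Jacobi matrix}
is a real symmetric tridiagonal matrix with positive subdiagonal; no definiteness is assumed.

A symmetric matrix $A=(a_{ij})\ge0$ is regarded as a weighted graph, with loops allowed. The
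{\em weight} of a walk is the product of the entries along it, so the $(i,j)$ entry $A^t_{ij}$ of $A^t$
is the total weight of the walks of length $t$ from $i$ to $j$. A {\em closed subwalk} is the part of a
walk between two visits to the same vertex.

\section{Preliminaries}\label{sec_prelim}

\begin{res}[{\cite{MW}; see also \cite{BH}}]\label{mw}
An entire function $f$ satisfies $f(A)\ge0$ for all nonnegative definite symmetric $A\ge0$ of order $n$
if and only if $f,f',\dots,f^{(n-1)}\ge0$ on $\R_+$.
\end{res}

\begin{res}[see \cite{Gautschi}]\label{jacobi}
Let $\mu$ be a positive measure on $\R$ supported on exactly $N$ points, with monic orthogonal
polynomials $\pi_0,\dots,\pi_{N-1}$. There is a Jacobi matrix $J$ of order $N$ whose spectrum is the
support of $\mu$ and which satisfies
$$
f(J)_{11}=\frac{\int f\,d\mu}{\int d\mu}\quad\text{for all }f,\qquad
J_{kk}=\frac{\int x\pi_{k-1}^2\,d\mu}{\int\pi_{k-1}^2\,d\mu}\quad(k=1,\dots,N).
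$$
\end{res}

We also use Lagrange interpolation in the following form. If $\Lambda$ is a set of $d$ points,
$\chi(x)=\prod_{z\in\Lambda}(x-z)$, and $g(x)=g_{d-1}x^{d-1}+\dots+g_0$, then
\begin{equation}\label{lagrange}
\frac{g(x)}{\chi(x)}=\sum_{z\in\Lambda}\frac{g(z)}{(x-z)\chi'(z)},\qquad
g_{d-1}=\sum_{z\in\Lambda}\frac{g(z)}{\chi'(z)}.
\end{equation}

\section{Sign patterns of polynomials in $\Sy n$}\label{sec_signs}

For functions applied entrywise to nonnegative definite matrices, the sign patterns of preservers were
found by Khare and Tao~\cite{KT}. Here is the answer to the corresponding question in our setting. The
proof of sufficiency refines Loewy's method~\cite{Loewy} of comparing a walk with shorter and longer
ones.

\begin{thm}\label{signs}
Let $n\ge2$, and let $\mathcal P,\mathcal N$ be disjoint finite sets of nonnegative integers. For
$m\in\mathcal N$, let $k$ and $k'$ be the largest elements of $\mathcal P\cup\{-2,-1\}$ below $m$ with
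$k\equiv m$ and $k'\not\equiv m\pmod 2$. There is a polynomial in $\Sy n$ whose positive and negative
coefficients occur exactly in the degrees $\mathcal P$ and $\mathcal N$, respectively, if and only if
for every $m\in\mathcal N$:
\begin{enumerate}
\item[a)] $\mathcal P$ contains some $m'>m$ of the same parity as $m$;
\item[b)] $k\ge n-2$;
\item[c)] $k+k'\ge2n-3$.
\end{enumerate}
\end{thm}

\begin{proof}
{\em Necessity.} A graph with a single edge of large weight gives a). Next, fix two vertices of a graph
on at most $n$ vertices and give all edges a small weight. Among the elements of
$\mathcal P\cup\mathcal N$ that are lengths of walks between these vertices, the least must lie in
$\mathcal P$. If b) fails, this is violated by the vertices $1$ and $k+3$ of a path on $n$ vertices. If
c) fails, write $\{k+2,k'+2\}=\{t_1<t_2\}$ and take the path on $r=(t_1+t_2+1)/2\le n$ vertices with a
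loop at $r$. The walks from $1$ to $t_1+1$ have the lengths $t_1,t_1+2,\dots$ and $t_2,t_2+2,\dots$,
which is again a violation.

{\em Sufficiency.} We show that for each walk of length $m$ there is a walk with the same ends, of
length $k$, $k'$ or $m'$, whose weight is at least as large. Then $A^m\le n^m(A^k+A^{k'}+A^{m'})$, with
$A^{k'}$ omitted if $k'<0$. Hence $\sum_{t\in\mathcal P}x^t-\epsilon\sum_{t\in\mathcal N}x^t\in\Sy n$
for small $\epsilon>0$.

If the walk has an edge of weight greater than $1$, go back and forth on it until the length is $m'$.
Otherwise, a closed subwalk of length $g$ can be replaced by one of any even length $2h\le g$ without
loss of weight: go out and back along the heavier of its first $h$ and its last $h$ steps. In
particular, the walk can be shortened by $2$ if it has a closed subwalk of even length, or two disjoint
ones of odd length. The same holds if two odd closed subwalks overlap without being nested, since
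reversing one of them creates an even closed subwalk.

Shorten the walk in this way until its length is $k$, or until no such step applies at some length
$t\ge k+2\ge n$. In the latter case each vertex occurs at most twice, and there are at least
$t+1-n\ge1$ closed subwalks, all odd and nested. The outermost has length $g\ge2(t+1-n)-1$, so
$t-g\le2n-1-t\le2n-3-k\le k'$. If $k'<t$, replacing this subwalk gives a walk of length $k'$. If $k'>t$,
the process passed through a walk of length $k'+1$. That walk had an odd closed subwalk, because our
steps create none in a walk that has none. Shortening this subwalk by $1$ gives length $k'$.
\end{proof}

For example, $x^{n-2}+x^{n-1}-\epsilon x^n+x^{n+2}\in\Sy n\setminus\Sy{n+1}$ for small $\epsilon>0$.
Without symmetry, a preserver with a negative coefficient has degree at least $2n$~\cite{CP1}. So for
every $n\ge3$ the symmetric problem differs from the general one.

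\section{Characterization of $\Sy3$}\label{sec_three}

\begin{thm}\label{three}
An entire function $f$ is in $\Sy3$ if and only if $f,f',f''\ge0$ on $\R_+$ and, for all $a>b>c>0$,
\begin{align}
f(b)+f(-b)-2f(0)&\ge0,\label{t1}\\
(b^2-c^2)f(a)-(a^2-c^2)f(-b)+(a^2-b^2)f(c)&\ge0,\label{t2}\\
(b^2-c^2)\frac{f(a)}a+(a^2-c^2)\frac{f(-b)}b+(a^2-b^2)\frac{f(c)}c&\ge0.\label{t3}
\end{align}
\end{thm}

\begin{proof}
{\em Necessity.} The derivative conditions follow from Result~\ref{mw}. The $(1,3)$ entry of $f(A)$ for
a path with two edges of weight $b/\sqrt2$ gives~(\ref{t1}). The measure with masses $(b^2-c^2)/a$,
$(a^2-c^2)/b$, $(a^2-b^2)/c$ at $a,-b,c$ has vanishing first and third moments. Its Jacobi matrix $J$
therefore has the diagonal $(0,0,a-b+c)$, so $J\ge0$. The entries $f(J)_{12}$ and $f(J)_{11}$ are
positive multiples of the left sides of~(\ref{t2}) and~(\ref{t3}).

{\em Sufficiency.} By~(\ref{t1}) and convexity, and by~(\ref{t2}) with $c\to0$,
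\begin{equation}\label{twoside}
-\frac ba\,(f(a)-f(0))\le f(-b)-f(0)\le\frac{b^2}{a^2}\,(f(a)-f(0))\qquad(a>b>0).
\end{equation}
By continuity we may assume that the eigenvalues of $A$ are nonzero and have distinct moduli. Let $a$ be
the Perron root. If no eigenvalue is negative, Result~\ref{mw} applies.

{\bf Case 1.} {\em The spectrum is $a,-b,-c$, with $b,c>0$.} Let $u,v$ be unit eigenvectors for $-b,-c$.
By~(\ref{twoside}),
$$
f(A)=f(0)I+\frac{f(a)-f(0)}a\,(A+\theta uu^T+\theta'vv^T),\qquad
0\le\theta\le b+\frac{b^2}a,\quad0\le\theta'\le c+\frac{c^2}a.
$$
Consider the $(i,j)$ entry of the matrix in parentheses. If $u_iu_j$ and $v_iv_j$ are both nonnegative,
so is this entry. If both are negative, it is smallest for the largest $\theta,\theta'$, where the matrix
equals $A^2/a\ge0$. Otherwise, say $u_iu_j<0\le v_iv_j$. After changing the sign of $u$ and exchanging
$i,j$ if necessary, $u_j$ is the only negative entry of $u$. Row $i$ of $Au=-bu$ then gives
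$a_{ij}|u_j|\ge bu_i$. Also $0\le a_{jj}\le a(1-u_j^2)-bu_j^2$, so $u_j^2\le a/(a+b)$. Hence
$a_{ij}\ge(b+b^2/a)|u_iu_j|$, as required.

{\bf Case 2.} {\em The spectrum is $a,c,-b$, with $b,c>0$.} By Cramer's rule,
$f(A)_{12}=(gf)[a,c,-b]$ with $g(x)=a_{12}(x-a_{33})+a_{13}a_{23}$. For any $\theta\ge a_{33}$ this is a
nonnegative combination of $f[a,c,-b]$ and $((x-\theta)f)[a,c,-b]$. The first of these is nonnegative.
Indeed, by convexity and~(\ref{twoside}), the secant of $f$ through $c$ and $a$ takes at $-b$ a value at
most $f(0)-\frac ba(f(a)-f(0))\le f(-b)$. If $c>b$, take $\theta=a$. The second expression is then
$f[c,-b]$, which is nonnegative by~(\ref{twoside}) with $c$ in place of $a$. If $c<b$, take
$\theta=\tr A=a-b+c$. The second expression is then a positive multiple of the left side
of~(\ref{t2}). The other off-diagonal entries are treated alike.

For a diagonal entry put $\phi(x)=f(x)/x$. Then $f(A)_{ii}=X\phi(a)+Z\phi(c)-Y\phi(-b)$, where
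$X,Y,Z\ge0$ do not depend on $f$, and $X+Z-Y=a_{ii}\ge0$. We have $\phi(a),\phi(c)\ge0$, and
$\phi(-b)\le\phi(a)$ by~(\ref{twoside}). If $c>b$, then also $\phi(-b)\le\phi(c)$, and we are done. If
$c<b$, then $A^2-c^2I$ is nonnegative definite and hence entrywise nonnegative. So $A(A^2-c^2I)\ge0$,
which gives $X\ge\eta Y$ with $\eta=(b^2-c^2)/(a^2-c^2)$. With $X'=\min(X,Y)\in[\eta Y,Y]$ we get
$$
f(A)_{ii}\ge X'\phi(a)+(Y-X')\phi(c)-Y\phi(-b).
$$
The right side is affine in $X'$. It is nonnegative at $X'=Y$, and by~(\ref{t3}) also at $X'=\eta Y$.
\end{proof}

\section{Preserving nonnegativity of symmetric matrices of arbitrary order}\label{sec_main}

An instance of {\sc Subset Sum} consists of positive integers $s_1,\dots,s_d,s$. A solution is a vector
$\sigma\in\{0,1\}^d$ with $\sum_k\sigma_ks_k=s$. Deciding solvability is NP-complete~\cite{Karp}.

\begin{thm}\label{main}
From an instance of {\sc Subset Sum} one can compute in polynomial time an integer $n$, written in
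unary, and a polynomial $f$ of degree less than $3n$ with rational coefficients, such that:
\begin{enumerate}
\item[a)] if the instance has no solution, then $f\in\Sy n$;
\item[b)] if it has a solution, then $f(A)_{11}<0$ for some Jacobi matrix $A\ge0$ of order $n$.
\end{enumerate}
Moreover, all coefficients of $f$ of even degree are nonnegative.
\end{thm}

\begin{corol}\label{hard}
For each $n$, let $\mathcal K_n$ be a set of nonnegative symmetric matrices of order $n$ that contains
the nonnegative Jacobi matrices. Given $n$ and a rational polynomial $f$, it is coNP-hard to decide
whether $f(A)\ge0$ for all $A\in\mathcal K_n$. In particular, membership in $\Sy n$ is coNP-hard.
\end{corol}

\noindent{\bf Remark.} The criteria of~\cite{MW,BH} for nonnegative definite matrices and for even and
odd functions can be checked in polynomial time. So can polynomially many polynomial inequalities in a
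bounded number of variables~\cite{BPR}, such as those of Theorem~\ref{three}. Unless
$\mathrm P=\mathrm{NP}$, no efficiently computable list of this kind describes $\Sy n$ for all $n$.
Unless $\mathrm{NP}=\mathrm{coNP}$, members of $\Sy n$ do not even have, in general, certificates of
membership that can be verified in polynomial time.

\medskip
The proof uses several widely separated scales. Let $\ell$ be the total number of binary digits in the
instance, so that $d\le\ell$ and $s+\sum s_k\le2^\ell$. We assume that $d\ge2$ and that $\ell$ exceeds a
large absolute constant. Other instances are solved directly and mapped to $n=1$ and $f=1$ or $f=-x$.
Put
$$
P_0=2^\ell,\qquad P_{k+1}=P_k^{\,\ell^3}\quad(k=0,\dots,9).
$$
Each $P_k$ has polynomially many digits. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\ell\to\infty$
and are uniform in everything else. A quantity is {\em $k$-bounded} if its modulus is at most
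$P_{k+1}^{o(1)}$. This is the case, in particular, if its modulus is at most $P_k^{O(\ell^2)}$.

\subsection{Preserving nonnegativity of quadratic forms}\label{sec_forms}

We first study the inequality $\ip w{\Phi(A)w}\ge0$ for vectors $w\ge0$. The Blakley--Roy inequality for
walks~\cite{BR} is a classical source of such inequalities in which $\Phi$ takes negative values. We
need one with a much richer case of equality.

\begin{prop}\label{core}
One can compute in polynomial time a rational polynomial $\Phi$ of degree $4d+4$, with $6$-bounded
coefficients, that has the following properties. Here $A\ge0$ denotes a symmetric matrix of any order,
and $w\ge0$ a vector.
\begin{enumerate}
\item[a)] The coefficients of $\Phi$ of even degree are positive.
\item[b)] $\ip w{\Phi(A)w}\ge P_1\|Aw-w\|^2-3\|w\|^2$.
\item[c)] If the instance has a solution, there is a Jacobi matrix $J\ge0$ of order $d+2$ with
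$\|J\|=4P_5$ and $\Phi(J)_{11}\le-1/P_3$.
\item[d)] If the instance has no solution and $A$ has at most $d+2$ eigenvalues outside
$[-\frac12,\frac12]$, then $\ip w{\Phi(A)w}\ge0$.
\end{enumerate}
\end{prop}

The idea is as follows. The polynomial $\Phi$ is very large away from $d$ pairs of points near $1$ and
two distant points. The negative distant point contributes a gain and the points near $1$ contribute a
cost. Nonnegativity of $A$ keeps the gain below the cost, up to a tiny allowance. With only $d+2$
eigenvalues available, the two can be nearly equal only if $A$ selects one point from each pair and the
selection solves the instance.

\begin{proof}
{\em Construction.} Let $q=1+1/P_1$. Define points $z_{k,0},z_{k,1}$ for $1\le k\le d$, and $\tau_k$ for
$1\le k\le d-1$, by
$$
2-z_{k,\epsilon}=q^{2k-d-1}\Big(1+\frac{\epsilon s_k}{P_2}\Big),\qquad
2-\tau_1=q^{2-d}\Big(1+\frac s{P_2}\Big),\qquad 2-\tau_k=q^{2k-d}\quad(k\ge2).
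$$
Let $Z_+$ be the set of the $2d$ points $z_{k,\epsilon}$, and let $p(x)=\prod_k(x-\tau_k)$. All these
points are within $2d/P_1$ of $1$, and the $\tau_k$ separate the $d$ pairs $\{z_{k,0},z_{k,1}\}$. The
points of $Z_+$ are at least $1/(2P_2)$ from each other and at least $1/(2P_1)$ from every $\tau_k$. In
particular, $|p|\ge(2P_1)^{-d}$ on $Z_+$.

For $\sigma\in\{0,1\}^d$ let $\Lambda_\sigma=\{z_{k,\sigma_k}:1\le k\le d\}$. The powers of $q$ cancel
in
$$
\lambda_\sigma:=\frac{p(2)}{\prod_{z\in\Lambda_\sigma}(2-z)}
=\frac{1+s/P_2}{\prod_k(1+\sigma_ks_k/P_2)}
=1+\frac{s-\sum_k\sigma_ks_k}{P_2}+O\Big(\frac{4^\ell}{P_2^2}\Big).
$$
With $\gamma=P_2^{-3}$, it follows that
\begin{equation}\label{gap}
|\lambda_\sigma-1|\le\sqrt\gamma/4\ \text{ if $\sigma$ is a solution},\qquad
|\lambda_\sigma-1|\ge10\sqrt\gamma\ \text{ otherwise}.
\end{equation}

Put $T=P_5$ and $Z=Z_+\cup\{4T,-T\}$. Let $\Phi_0$ be the polynomial of degree at most $2d+1$ with
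$$
\Phi_0(z)=(1-\gamma)\frac{p(z)^2}{2-z}\quad(z\in Z_+),\qquad
\Phi_0(z)=z^{2d-1}+P_4z^{2d-2}\quad(z=4T,\,-T).
$$
Its coefficients are $5$-bounded by~(\ref{lagrange}). Define
$$
\Phi(x)=\Phi_0(x)+P_6\prod_{z\in Z}(x-z)^2,\qquad\rho=P_6^{-1/4}.
$$
For real $x$ we have
\begin{align}
\Phi(x)&\ge\Phi_0(z)-P_6^{-1/5}&&\text{if }|x-z|\le\rho,\ z\in Z,\label{near}\\
\Phi(x)&\ge P_6^{1/3}(1+|x|)^{4d+4}&&\text{if }\operatorname{dist}(x,Z)>\rho.\label{far}
\end{align}
To see~(\ref{far}), note that $(1+|x|)/|x-z|$ is at most $9T/\rho$ for the nearest $z\in Z$, and at most
$36TP_2$ for the others.

\medskip
{\em Proof of a).} The even coefficients of $\prod_{z\in Z}(x-z)^2$ are those of
$$
\prod_{z\in Z}(x+z)^2=\Big(\sum_{j=0}^{4d}c_jx^j\Big)(x^4+6Tx^3+T^2x^2-24T^3x+16T^4),
$$
where $\frac12\le c_j\le2^{4d+1}$ and $c_{4d}=1$. The coefficient of $x^j$ is at least
$16T^4c_j-24T^3c_{j-1}\ge1$ for $j\le4d$. It is also at least $1$ for $j=4d+2$ and $j=4d+4$, where the
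negative term is absent. After multiplication by $P_6$ these coefficients dominate those of $\Phi_0$.

\medskip
{\em Proof of b).} We claim that $\Phi(x)\ge x^{2d-1}+P_1(x-1)^2-3$ on $\R$. Within $\rho$ of $Z_+$ the
right side is $-2+o(1)$, and~(\ref{near}) applies. Within $\rho$ of $4T$ or $-T$, use~(\ref{near}) and
$P_4z^{2d-2}\ge P_1(x-1)^2$. Elsewhere use~(\ref{far}). Since $\ip w{A^{2d-1}w}\ge0$, this proves b).

\medskip
{\em Proof of c).} Let $\sigma$ be a solution, $\Lambda=\Lambda_\sigma$, $\lambda=\lambda_\sigma$ and
$\chi=\prod_{z\in\Lambda}(x-z)$. The numbers
\begin{equation}\label{nu}
\nu_z=\frac{p(z)}{(2-z)\chi'(z)}\qquad(z\in\Lambda)
\end{equation}
are positive, because the zeros of $p$ and $\chi$ interlace. By~(\ref{lagrange}), $\sum\nu_z=\lambda$
and $\sum(2-z)\nu_z=1$, so $\sum z\nu_z=2\lambda-1$. Let $\mu_0$ have mass $1/(\nu_z\chi'(z)^2)$ at each
$z\in\Lambda$. Then
$$
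\int\frac{p^2}{2-x}\,d\mu_0=\sum_z\frac{p(z)}{\chi'(z)}=1.
$$
Again by~(\ref{lagrange}), the monic orthogonal polynomial $\pi^0_{d-1}$ of $\mu_0$ takes the values
$\nu_z\chi'(z)/\lambda$ on $\Lambda$. Hence, by~(\ref{gap}),
\begin{equation}\label{lastloop}
\int x(\pi^0_{d-1})^2\,d\mu_0=\frac{2\lambda-1}{\lambda^2}=1-\Big(1-\frac1\lambda\Big)^2\ge1-\frac\gamma8.
\end{equation}

Put $R=1-\gamma/2$. Obtain $\mu$ from $\mu_0$ by adding the masses $R(4T)^{1-2d}$ at $4T$ and
$2RT^{1-2d}$ at $-T$. The added masses change the moments of order at most $2d-2$ by $O(1/T)$. They
change those of orders $2d-1$, $2d$, $2d+1$ by $-R$, $6RT$, $14RT^2$, respectively. Thus
$$
\int\Phi\,d\mu=(1-\gamma)-R+O(P_4/T)\le-\gamma/4.
$$
The total mass of $\mu$ is $1$-bounded, so the Jacobi matrix $J$ of $\mu$ has $\Phi(J)_{11}\le-1/P_3$
and $\|J\|=4T$. It remains to show that its diagonal is nonnegative.

The masses of $\mu_0$ lie between $\frac12$ and $P_1^{O(\ell)}$. Its $d\times d$ moment matrix is
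positive definite, and the determinant, which is the product of the masses times
$\prod_{z<z'}(z-z')^2$, is at least $P_1^{-O(\ell^2)}$. So this matrix, its leading principal submatrices
and their inverses have $1$-bounded norms. The monic orthogonal polynomials $\pi_0,\dots,\pi_d$ of $\mu$
are found by solving linear systems in the moments of order at most $2d-1$. Therefore they have
$1$-bounded coefficients, and for $k\le d-1$ the coefficients of $\pi_k$ are within $T^{-1+o(1)}$ of
those of the corresponding polynomial $\pi_k^0$ of $\mu_0$.

Now apply Result~\ref{jacobi}. For $k<d$, the integral $\int x\pi_{k-1}^2d\mu$ is within $T^{-1+o(1)}$ of
$\int x(\pi^0_{k-1})^2d\mu_0$, which is positive with $1$-bounded reciprocal. So $J_{kk}>0$. For $k=d$,
(\ref{lastloop}) gives $\int x\pi_{d-1}^2d\mu\ge1-\gamma/8-R-T^{-1+o(1)}>0$. These $d$ diagonal entries
are $1$-bounded. Finally,
$$
J_{d+1,d+1}=\frac{14RT^2+O(T^{1+o(1)})}{6RT+O(T^{o(1)})}=\Big(\frac73+o(1)\Big)T,
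$$
and $\tr J=3T+O(d)$ gives $J_{d+2,d+2}=(\frac23+o(1))T>0$.

\medskip
{\em Proof of d).} Suppose that $A$ has at most $d+2$ eigenvalues outside $[-\frac12,\frac12]$, that
$\|w\|=1$, and that $\ip w{\Phi(A)w}<0$. We shall find a solution. Write $X\approx Y$ if
$|X-Y|\le P_3^{-1+o(1)}$, and $X\lessapprox Y$ if $X\le Y+P_3^{-1+o(1)}$. These relations survive
multiplication by positive $2$-bounded factors.

{\bf Step 1.} {\em Cost and gain.} For $z\in Z$ let $E_z$ be the spectral projection of $A$ for
$[z-\rho,z+\rho]$. Put $w_z=E_zw$ and $w_*=w-\sum_zw_z$. By~(\ref{near}) and~(\ref{far}),
\begin{equation}\label{conc}
\|(I+A^2)^{d+1}w_*\|^2\le P_6^{-1/4},\qquad\sum_{z\in Z}\Phi_0(z)\|w_z\|^2\le P_6^{-1/5}.
\end{equation}
Let $\Pi$ be the spectral projection of $A$ for $\{|x|>2\}$, and set
$$
u=A^{d-1}w,\qquad Q=\sum_{z\in Z_+}\frac{p(z)^2}{2-z}\|w_z\|^2,\qquad R=-\ip u{\Pi Au}.
$$
By~(\ref{conc}), $-R\approx(4T)^{2d-1}\|w_{4T}\|^2-T^{2d-1}\|w_{-T}\|^2$ and
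\begin{equation}\label{costgain}
(1-\gamma)Q+P_4\|\Pi u\|^2\lessapprox R.
\end{equation}
Also $\|(I-\Pi)A^jw\|\le2$ for $j\le2d$. Since $\ip u{Au}\ge0$, we get
$R\le\ip w{(I-\Pi)A^{2d-1}w}\le2$. Hence
\begin{equation}\label{topsmall}
\|\Pi A^jw\|\le\|\Pi u\|\le2P_4^{-1/2},\qquad\|A^jw\|\le3\qquad(0\le j\le d-1).
\end{equation}
In particular $\sum_{z\in Z_+}\|w_z\|^2\approx1$. So $1/Q$ is $1$-bounded, and $R\ge Q/2$
by~(\ref{costgain}).

{\bf Step 2.} {\em A nonnegative test vector.} Let $h=w+Aw+\dots+A^{d-2}w$. Split $u=y+y'$, where
$y_k=u_k$ if $u_k\ge P_3h_k$, and $y_k=0$ otherwise. Put $W=\|y\|^2=\ip yu\le9$. All the vectors
involved are nonnegative, so
\begin{equation}\label{ortho}
0\le\ip y{A^jw}\le W/P_3\qquad(0\le j\le d-2).
\end{equation}
Moreover $0\le y'\le P_3h$, whence $0\le Ay'\le P_3Ah$. By~(\ref{topsmall}),
\begin{equation}\label{yprime}
\|Ay'\|\le3dP_3,\qquad\ip{Ay'}{\Pi u}\approx0.
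\end{equation}
Consequently
$$
0\le\ip y{Au}=-R-\ip{Ay'}{\Pi u}+\ip y{(I-\Pi)Au}\lessapprox-R+2\sqrt W,
$$
so $1/W$ is $1$-bounded.

{\bf Step 3.} {\em Counting eigenvalues.} Let $\Lambda=\{z\in Z_+:E_z\ne0\}$, and let
$g=g_{d-1}x^{d-1}+\dots+g_0$ have $2$-bounded coefficients. Evaluating $\ip y{g(A)w}$ once
by~(\ref{conc}) and~(\ref{topsmall}), and once by~(\ref{ortho}), we obtain
\begin{equation}\label{quad}
\sum_{z\in\Lambda}g(z)\ip y{w_z}\approx g_{d-1}W.
\end{equation}
If $|\Lambda|<d$, a monic $g$ of degree $d-1$ vanishing on $\Lambda$ would give $W\approx0$. So
$|\Lambda|\ge d$. Since $R\ge Q/2$, we have $w_{-T}\ne0$. Thus $A$ has an eigenvalue near $-T$, and its
Perron root is at least $T-1$. This accounts for $d+2$ eigenvalues. Therefore $|\Lambda|=d$, and every
eigenvalue of $A$ lies in $[-\frac12,\frac12]$, or within $\rho$ of $\Lambda$, or has modulus at least
$T-1$. In particular $|\ip{y'}{\Pi Ay'}|\le\|Ay'\|^2/(T-1)$, and~(\ref{yprime}) yields
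\begin{equation}\label{topform}
\ip y{\Pi Ay}=-R-2\ip{Ay'}{\Pi u}+\ip{y'}{\Pi Ay'}\approx-R.
\end{equation}

{\bf Step 4.} {\em The inequality and its case of equality.} Let $E$ be the spectral projection of $A$
for $[-\frac12,\frac12]$, and put
$$
D=2I-AE-\sum_{z\in\Lambda}zE_z,\qquad\hat y=\sum_{z\in\Lambda}\frac{p(z)}{2-z}\,w_z.
$$
The eigenvalues of $D$ are at least $\frac12$, and $D$ is within $\rho$ of $2I-A+\Pi A$ in norm. Since
$\ip y{Ay}\ge0$, (\ref{topform}) gives $\ip y{Dy}\lessapprox2W-R$. Also $\ip{\hat y}{D\hat y}=Q$, and
$\ip{\hat y}{Dy}\approx W$ by~(\ref{quad}) with $g=p$. Hence, using~(\ref{costgain}),
$$
\tfrac12\|\hat y-y\|^2\le\ip{\hat y-y}{D(\hat y-y)}\lessapprox Q-R\lessapprox\gamma Q.
$$
As $1/(\gamma Q)$ is $2$-bounded, $\|\hat y-y\|^2\le4\gamma Q\le8\gamma\|\hat y\|^2$. It follows that
$\|\hat y\|\le2\|y\|$ and
\begin{equation}\label{close}
\|\hat y-y\|^2\le32\gamma W.
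\end{equation}

Let $\chi=\prod_{z\in\Lambda}(x-z)$ and define $\nu_z$ by~(\ref{nu}). Then $1/\nu_z$ is $1$-bounded,
since $|\chi'(z)|\le1$. Taking $g=\chi/(x-z)$ in~(\ref{quad}) gives $\ip y{w_z}\approx W/\chi'(z)$, and
so $\ip{E_z\hat y}{E_zy}\approx\nu_zW$. This inner product is at least
$-\frac14\|\hat y-y\|^2\ge-8\gamma W$. Therefore $\nu_z>0$ for all $z\in\Lambda$. Thus $p$ changes sign
between consecutive points of $\Lambda$, so $\Lambda$ contains at most one point of each pair. That is,
$\Lambda=\Lambda_\sigma$ for some $\sigma$. Summing over $z$ and using~(\ref{lagrange}), we find
$\ip{\hat y}y\approx\lambda_\sigma W$. But $|\ip{\hat y}y-W|\le6\sqrt\gamma\,W$ by~(\ref{close}). Hence
$|\lambda_\sigma-1|\le7\sqrt\gamma$, and $\sigma$ is a solution by~(\ref{gap}).
\end{proof}

\subsection{From quadratic forms to all entries}\label{sec_lift}

The polynomial $\Phi$ says nothing about off-diagonal entries. To control them, we multiply it by a high
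power of $x$ and put a large coefficient on every short odd walk. A matrix with a negative entry is then
forced to contain a long and weakly weighted bottleneck, which turns that entry into a sum of quadratic
forms and also uses up all but $d+2$ of the eigenvalues. Set
$$
m=8d+8,\qquad n=m+d+2,\qquad L=2m+4d+4,
$$
\begin{equation}\label{deff}
f(x)=x^{2m}\Phi(x)+\frac1{P_7}\sum_{t=2m}^{L+2}x^t+P_{10}\sum_{k=0}^{m-1}x^{2k+1}.
\end{equation}
This polynomial is computable in polynomial time, has degree $L+2<3n$, and has nonnegative even
coefficients.

\begin{proof}[Proof of Theorem~\ref{main}\,b)]
Take $J$ from Proposition~\ref{core}\,c). Attach to its first vertex a path on $m$ new vertices
$1,\dots,m$, without loops, in which the edge $(k,k+1)$ has weight $b_k=\eta^{m+1-k}$. This gives a
Jacobi matrix $A\ge0$ of order $n$ with $A^t_{11}=0$ for odd $t<2m$.

Let $V=b_1^2\cdots b_m^2$, fix $t\ge2m$, and let $\eta\to0$. Consider a closed walk of length $t$ at
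vertex $1$. If its farthest edge is $(k,k+1)$ with $k<m$, its weight is at most
$b_1^2\cdots b_k^2\,b_k^{2(m-k)}$, which is negligible compared with $V$. Otherwise it uses every new
edge at least twice, and it is negligible unless it uses each of them exactly twice. Hence
$A^t_{11}/V\to J^{t-2m}_{11}$, and
$$
\frac{f(A)_{11}}V\to\Phi(J)_{11}+\frac1{P_7}\sum_{t=0}^{4d+6}J^t_{11}\le-\frac1{P_3}+P_7^{-1+o(1)}<0.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,a)]
Suppose that the instance has no solution, but that $f(A)_{ij}<0$ for a symmetric $A\ge0$ of order $n$.
By an {\em odd walk} we mean a walk of odd length from $i$ to $j$.

{\bf Step 1.} {\em Bounding the entries.} Put $B=P_8$. The walks of length $t$ from $i$ to $j$ that use
an edge of weight greater than $B$ have total weight at most $B^{-2}A^{t+2}_{ij}$. Indeed, going back and
forth once more on the first such edge is an injective operation. The coefficients of $\Phi$ are less
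than $B^2/(2P_7)$ in modulus. So we may replace the entries of $A$ exceeding $B$ by $0$, at the cost of
replacing $1/P_7$ by $1/(2P_7)$ in~(\ref{deff}), and the $(i,j)$ entry stays negative. We keep the names
$A$ and $f$.

Define the {\em reduced weight} of a walk of length $t$ as $B^{-t}$ times its weight. Deleting a closed
subwalk does not decrease the reduced weight. For lengths up to $L+2$, the number of walks is
$0$-bounded, and the weight is at least the reduced weight and at most an $8$-bounded multiple of it.

Let $M$ be the largest reduced weight of an odd walk. It is attained at a length at most $2n-1\le L$, as
we see by deleting even closed subwalks. Only odd walks contribute negatively to $f(A)_{ij}$. So $M>0$,
and their total negative contribution is an $8$-bounded multiple of $M$. With $\delta=1/P_9$, the last
term of~(\ref{deff}) therefore shows that
\begin{equation}\label{short}
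\text{every odd walk of length less than $2m$ has reduced weight less than $\delta^{2m}M$.}
\end{equation}
Call an odd walk {\em heavy} if its reduced weight is at least $\delta M$. By~(\ref{short}), heavy walks
have length at least $2m+1$. Hence the middle term of~(\ref{deff}) contributes at least $M/(2P_7)$ to
$f(A)_{ij}$.

{\bf Step 2.} {\em Finding a bottleneck.} A {\em state} is a pair $\xi=(v,\epsilon)$ of a vertex and a
parity. Let $\omega(\xi)$ be the largest reduced weight of a walk from $i$ to $v$ whose length has parity
$\epsilon$. Thus $\omega(i,0)=1$ and $\omega(j,1)=M$. For states $\xi=(v,\epsilon)$ and
$\xi'=(v',1-\epsilon)$ with $\omega(\xi')>0$, the ratio $\omega(\xi)a_{vv'}/(B\omega(\xi'))$ is at most
$1$. Draw an arc from $\xi$ to $\xi'$ if this ratio is at least $\delta$.

The product of the ratios along an odd walk is its reduced weight divided by $M$. So every heavy walk
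follows arcs. Conversely, a route of $t$ arcs from $(i,0)$ to $(j,1)$ is an odd walk of reduced weight
at least $\delta^tM$, so $t\ge2m+1$ by~(\ref{short}).

For $0\le t\le2m+1$, let the $t$th {\em layer} be the set of states at directed distance $t$ from
$(i,0)$. Every heavy walk meets all these layers, and its first visits to them occur in order. There are
$2m+2$ layers and only $2n$ states, so at least $4m+4-2n$ layers are singletons. Call a vertex
{\em good} if both of its states form singleton layers. There are at least $4m+4-3n=5d+6$ good vertices,
and every heavy walk visits each of them both at an even and at an odd time. Let $c$ be the good vertex
that occurs in the lowest layer. Every heavy walk reaches $c$ before any other good vertex.

Split any walk from $i$ to $j$ through $c$ into its {\em inner part}, from the first to the last visit to
$c$, and the remaining {\em outer part}, which is a walk from $i$ to $j$ visiting $c$ exactly once. We
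claim that
\begin{equation}\label{inner}
\text{the inner part of a heavy walk has odd length and contains all good vertices.}
\end{equation}
If its length were even, the outer part would be a heavy walk visiting $c$ only once, which is
impossible. If it missed a good vertex, that vertex would be visited at times of both parities after the
last visit to $c$. Deleting the resulting odd closed subwalk, together with the inner part, would again
leave a heavy walk visiting $c$ only once. This proves~(\ref{inner}). In particular, the inner part of a
heavy walk has length at least $5d+6$. So the outer part of a heavy walk of length at most $L$ has even
length less than $2m$.

{\bf Step 3.} {\em Reduction to quadratic forms.} For $0\le k\le m$ let $w^{(k)}=A^ke_c\ge0$, and let
$\kappa_k$ be the total weight of the walks of length $2m-2k$ from $i$ to $j$ that visit $c$ exactly
once. Expand $(A^{2m}\Phi(A))_{ij}$ as a sum over walks. The walks through $c$ whose outer part has
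length $2m-2k$ contribute exactly
$$
\kappa_k\,(A^{2k}\Phi(A))_{cc}=\kappa_k\ip{w^{(k)}}{\Phi(A)w^{(k)}}.
$$
Of the remaining walks, those of even length contribute nonnegatively, by Proposition~\ref{core}\,a).
Those of odd length are not heavy, by Step 2. Their total is an $8$-bounded multiple of $\delta M$, hence
at least $-M/(4P_7)$. Since $f(A)_{ij}<0$, Step 1 gives
\begin{equation}\label{forms}
\sum_{k=0}^m\kappa_k\ip{w^{(k)}}{\Phi(A)w^{(k)}}<-\frac M{4P_7}.
\end{equation}
By Proposition~\ref{core}\,d), this is a contradiction once we show that $A$ has at most $d+2$
eigenvalues outside $[-\frac12,\frac12]$.

{\bf Step 4.} {\em The bottleneck is weakly weighted.} Choose $r$ to maximize
$\Omega=\kappa_r\|w^{(r)}\|^2$, and write $w=w^{(r)}$. Since $\|\Phi(A)\|$ is $8$-bounded,
(\ref{forms}) shows that $M/\Omega$ is $8$-bounded. By~(\ref{forms}) and Proposition~\ref{core}\,b),
\begin{equation}\label{eig}
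\kappa_k\|Aw^{(k)}-w^{(k)}\|^2\le3(m+1)\Omega/P_1\qquad(0\le k\le m).
\end{equation}
In particular $\|Aw\|\le2\|w\|$ and $\kappa_r\ip w{Aw}\ge\Omega/2$. The last expression is the total
weight of the odd walks of length $2m+1$ whose inner part has length $2r+1$. One of these, $\Gamma$, has
weight at least $\Omega/(2n^{2m})$. It is heavy, so $r\ge1$ by~(\ref{inner}).

Write $X\preceq Y$ if $X\le CY$ for a $0$-bounded $C$. Let $\omega_0\le\kappa_r$ be the weight of the
outer part of $\Gamma$. The inner part consists of two walks $\Gamma_1,\Gamma_2$ of length $r$ from $c$,
with weights $\omega_1,\omega_2\le\|w\|$, whose ends $v_1,v_2$ are joined by the middle edge. We have
$a_{v_1v_2}\omega_2\le(Aw)_{v_1}\le2\|w\|$. The lower bound on the weight of $\Gamma$ therefore gives
$$
\kappa_r\preceq\omega_0,\qquad\|w\|\preceq\omega_1.
$$
Remove the last edge, of weight $b$, from $\Gamma_1$. The resulting walk $\Gamma'$ has length $r-1$, ends
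at some vertex $v$, and has weight $\omega'=\omega_1/b$. Since $b\omega_1\le(Aw)_v\le2\|w\|$, we get
$b\preceq1$ and $\|w\|\preceq\omega'$. Next, $\kappa_r\omega'w_v\le A^{2m-1}_{ij}\le\Omega/P_1$
by~(\ref{short}). Together with~(\ref{eig}) for $k=r$, this yields
\begin{equation}\label{atv}
w_v\preceq\|w\|/P_1,\qquad(Aw)_v\preceq\|w\|/\sqrt{P_1}.
\end{equation}

Consider an edge of weight $\beta$ incident to a vertex of $\Gamma'$. Going back and forth on it gives
$\omega'\beta^2\le(Aw)_v$, so $\beta^2\preceq1/\sqrt{P_1}$. This covers all edges at $c$, and the same
argument applies to $\Gamma_2$ with its last edge removed.

Now consider an edge of weight $\beta$ that is incident to a vertex of the outer part of $\Gamma$, but
not to $c$. Going back and forth on it gives $\kappa_{r-1}\ge\omega_0\beta^2$. By~(\ref{atv}),
$$
(w^{(r-1)}-Aw^{(r-1)})_v\ge\omega'-w_v\ge\omega'/2.
$$
So~(\ref{eig}) for $k=r-1$ gives $\beta^2\preceq1/P_1$.

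The walk $\Gamma$ has $2m+2$ positions. We have shown that at each of them, except the two ends of the
middle edge, the corresponding row of $A$ has all entries at most $P_1^{-1/5}$. No vertex occupies three
positions, since deleting an even closed subwalk of $\Gamma$ would contradict~(\ref{short}). So $A$ has
at least $m$ such rows. Replacing these rows and the corresponding columns by zeros changes $A$ by at
most $nP_1^{-1/5}<\frac12$ in norm, and leaves a matrix of rank at most $n-m=d+2$. By Weyl's inequality,
$A$ has at most $d+2$ eigenvalues outside $[-\frac12,\frac12]$. This is the required contradiction.
\end{proof}

\section{Open problems and further ideas}\label{sec_next}

Theorem~\ref{main} concerns growing $n$ and does not exclude a pleasant description of $\Sy n$ for a
particular small order. The first remaining case is $n=4$.

We do not know whether $f\in\Sy n$ can always be tested on tridiagonal matrices alone, as it can for
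$n\le3$ by~\cite{BH} and the proof of Theorem~\ref{three}. By Corollary~\ref{hard}, even a positive
answer would not make the problem tractable.

The exact complexity is also open. Membership in $\Sy n$ is a universal statement about real numbers, and
we have not shown that it lies in coNP. Our reduction uses coefficients of very different sizes, so one
may also ask whether the problem stays hard for integer coefficients written in unary.

Finally, Theorems~\ref{signs} and~\ref{three} provide preservers that are available only in the symmetric
setting. It would be useful to know what the method of Loewy and London yields when it is applied to
them.

\begin{thebibliography}{99}
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, {\em Algorithms in Real Algebraic Geometry}, 2nd ed.,
Springer, 2006.
\bibitem{BH} G. Bharali and O. Holtz, Functions preserving nonnegativity of matrices, {\em SIAM J.
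Matrix Anal. Appl.} 30 (2008), 84--101.
\bibitem{BR} G. R. Blakley and P. Roy, A H\"older type inequality for symmetric matrices with
nonnegative entries, {\em Proc. Amer. Math. Soc.} 16 (1965), 1244--1245.
\bibitem{BC} A. Borobia and R. Canogar, The real nonnegative inverse eigenvalue problem is NP-hard,
{\em Linear Algebra Appl.} 522 (2017), 127--139.
\bibitem{BCK} J. J. L. Brannan, B. J. Clark and G. J. Kepler, Properties of the cone of polynomials of
fixed degree that preserve nonnegative matrices, arXiv:2402.04508.
\bibitem{CP1} B. J. Clark and P. Paparella, Polynomials that preserve nonnegative matrices, {\em Linear
Algebra Appl.} 637 (2022), 110--118.
\bibitem{CP2} B. J. Clark and P. Paparella, Polynomials that preserve nonnegative matrices of order two,
{\em Mathematics Exchange} 16 (2022), 58--65.
\bibitem{CP3} B. J. Clark and P. Paparella, Polynomials that preserve nonnegative monomial matrices,
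arXiv:2401.01471.
\bibitem{Gautschi} W. Gautschi, {\em Orthogonal Polynomials: Computation and Approximation}, Oxford
University Press, 2004.
\bibitem{Karp} R. M. Karp, Reducibility among combinatorial problems, in {\em Complexity of Computer
Computations}, Plenum, 1972, 85--103.
\bibitem{KT} A. Khare and T. Tao, On the sign patterns of entrywise positivity preservers in fixed
dimension, {\em Amer. J. Math.} 143 (2021), 1863--1929.
\bibitem{Loewy} R. Loewy, Proof of a conjecture on polynomials preserving nonnegative matrices,
{\em Linear Algebra Appl.} 676 (2023), 267--276.
\bibitem{LL} R. Loewy and D. London, A note on an inverse problem for nonnegative matrices, {\em Linear
Multilinear Algebra} 6 (1978), 83--90.
\bibitem{MW} C. A. Micchelli and R. A. Willoughby, On functions which preserve the class of Stieltjes
matrices, {\em Linear Algebra Appl.} 23 (1979), 141--156.
\end{thebibliography}

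\end{document}
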